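\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hq}{{\mathbb H}}
\newcommand{\CP}{{\mathbb C}P^1}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Hyperk\"ahler extensions of generalised hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $k$-hypercomplex manifold with $k\geq 2$ is globally a twistorial quotient of a hyperk\"ahler manifold. The same holds for any space of twistor sections whose normal bundles are sums of line bundles of degree at least $2$. The least possible dimension of such an extension is always attained locally, but not always globally.
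\end{abstract}

\maketitle
\thispagestyle{empty}

A $k$-hypercomplex manifold $M$ is locally a space of real sections, with normal bundle $\cO(k)\otimes\cx^n$, of a complex manifold $Z$ fibering over $\CP$. This bundle is a quotient of a sum of $\cO(1)$'s, and one may ask whether $M$ is, accordingly, a quotient of a hypercomplex manifold. Bielawski \cite[Theorem 8.1]{Bi1} proved that it is, provided that two foliations attached to $M$ have Hausdorff spaces of leaves. His {\em hypercomplex extension} has dimension $2nk$, and it turns monopoles on $M$ into self-dual connections.

For $k=2$ and $n=1$ the construction goes back to Hitchin \cite{Hi}. Pantilie \cite[\S4]{P1} gave a local version for rational curves with normal bundle $\cO(k)\otimes\cx^n$ in any complex manifold, and Marchiafava and Pantilie \cite[\S4]{MP} treated locally a class of structures with summands $\cO(1)$ and $\cO(2)$. For other ample normal bundles there is a local result in \cite{P2}, conditional on the Jacobi identity for a certain bracket. These results give hypercomplex or quaternionic manifolds. Hyperk\"ahler manifolds whose twistor spaces map to $Z$ are known in special cases: from the generalised Legendre transform \cite{HKLR,LR}, where $Z$ is a vector bundle, and, locally for $k=2$ and $n=1$, from the work of Gauduchon and Tod \cite{GT}.

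Our main result, Theorem \ref{main}, says that {\em every $k$-hypercomplex manifold with $k\geq 2$ has a hyperk\"ahler extension}. The extension lies over the whole of $M$, and its metric is positive-definite (we do not claim completeness). Nothing is assumed about spaces of leaves, and $M$ need not carry a metric or a symplectic structure. In fact we allow any ample normal bundles, whose splitting type may jump. A hypercomplex extension then always exists, and a hyperk\"ahler one exists if $\cO(1)$ does not occur as a summand. The last condition cannot be dropped for any splitting type.

For $k$-hypercomplex $M$ our extension has dimension $4n(k+1)$, whereas the lower bound is $2nk$. One would like an extension which is at once global, hyperk\"ahler, and of dimension $2nk$. We show that, for $k\geq 2$, any two of these three properties can be achieved (Theorems \ref{main}, \ref{local} and \ref{jets}), and that all three in general cannot (Theorem \ref{hopf}).

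The starting point of the proof is another construction of Bielawski \cite{Bi2}, related to that of Feix \cite{Fe}. He obtains a hyperk\"ahler twistor space from a real-analytic Riemannian manifold by gluing two copies of the tangent bundle of its complexification along the geodesic flow. The new idea is to replace the inverse metric by a degenerate tensor depending on the twistor parameter. Its geodesics run along the $\alpha$-surfaces of $M$, and this produces the map to $Z$. Its mean value over a circle is nevertheless positive-definite, and this produces the hyperk\"ahler metric.

Section \ref{twistor} collects the facts we need about twistor spaces, and section \ref{extensions} defines extensions. The tensor is constructed in section \ref{tensor}, and the main theorem is proved in section \ref{global}. Section \ref{minimal} deals with extensions of minimal dimension, and the last section contains the counterexamples.

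Two questions remain open. Our counterexample to global minimality has $k=2$, and we do not know whether there is one with $k\geq 3$. Nor do we know the least dimension in which a global hyperk\"ahler extension always exists.

{\bf Remark on notation:} $\zeta$ is the affine coordinate on $\CP$, and $\sigma(\zeta)=-1/\bar\zeta$. The coefficient of $\zeta^i$ in a Laurent series $u$ is written $u_i$. We trivialise $\cO(l)$ over $\cx$, so that its sections near $\infty$ are the series with $u_i=0$ for $i>l$. The class of $u$ in $H^1(\cO(-2))\simeq\cx$ is then $u_{-1}$. All cohomology is taken on $\CP$.

\section{Twistor spaces and $\cP$-structures\label{twistor}}

\subsection{Spaces of real sections}

A {\em twistor space} is a complex manifold $Z$ with a holomorphic submersion $\pi:Z\to\CP$ and an antiholomorphic involution $\tau$ covering $\sigma$. A holomorphic section $m$ of $\pi$ is {\em real} if it is $\tau$-invariant, and we write $N_m$ for its normal bundle. We use the following standard facts (see \cite{Ko}, \cite[\S2]{Bi1} and \cite[\S3F]{HKLR}).

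\begin{theorem}\label{standard}
Let $Z$ be a twistor space.
\begin{itemize}
\item[(a)] The real sections with ample normal bundle form a real-analytic manifold $M$, with $T^\cx_mM=H^0(N_m)$.
\item[(b)] The open set where $N_m$ is a sum of $\cO(1)$'s is hypercomplex. For the complex structure corresponding to $q\in\CP$, the bundle $T^{0,1}_q$ consists of the sections of $N_m$ vanishing at $q$.
\item[(c)] A fibrewise holomorphic symplectic form $\omega$ on $Z$, with values in $\cO(2)$ and compatible with $\tau$, makes this open set pseudo-hyperk\"ahler. The K\"ahler forms are linear combinations of the coefficients of $\omega$. The complexified metric is given by
\begin{equation}\label{metric}
g(a+\zeta a',a+\zeta a')=\kappa\,\omega(a,a'),\qquad a,a'\in H^0(N_m(-1)),
\end{equation}
where the real constant $\kappa\neq 0$ depends only on conventions.
\end{itemize}
\end{theorem}

\begin{definition}
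A {\em $\cP$-manifold} is a connected manifold $M$ with subbundles $\cK_q\subset T^\cx M$, $q\in\CP$, such that $M$ is locally an open subset of a manifold as in Theorem \ref{standard}(a), with $\cK_q$ consisting of the sections of $N_m$ vanishing at $q$. It is {\em $k$-hypercomplex} if $N_m\simeq\cO(k)\otimes\cx^n$ for all $m$.
\end{definition}

The name is Gindikin's (see \cite[Remark 2.6]{Bi1}), but we allow the splitting type of $N_m$ to vary. The $k$-hypercomplex manifolds are those of \cite{Bi1}, and for $k=1$ they are the hypercomplex manifolds.

The germ of a local twistor space $Z$ along the section $m$ is canonical. Indeed, it is the local space of leaves of the distribution $\cK_q\cap TM$ on $M\times\CP$, with the complex structure given by $\cK_q\oplus T^{0,1}\CP$ \cite[\S2]{Bi1}. In particular $M$ is canonically real-analytic. Let $Y$ be a complexification of $M$, with conjugation $y\mapsto\bar y$; we shrink it whenever necessary. The $\cK_q$ extend to holomorphic foliations of $Y$, whose leaves are the {\em $\alpha$-surfaces}. Near $\{m\}\times\CP$ they are tangent to the fibres of the evaluation map $\eta$, which sends $(y,q)\in Y\times\CP$ to $y(q)\in Z$.

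\subsection{The quaternionic bundle}

The following is Quillen's linear algebra \cite{Q}, applied at each point of a $\cP$-manifold $M$; see also \cite{MP}. Let $d=\deg N_m$. Since $H^1(N_m(-1))=0$, the spaces $F_m=H^0(N_m(-1))$ form a real-analytic complex vector bundle $F$ of rank $d$. The involution $\tau$ gives it a quaternionic structure $j$. Choose a basis $e_0,e_1$ of $\cx^2=H^0(\cO(1))$ such that $e(\zeta)=e_0+\zeta e_1$ vanishes at $\zeta$, and such that $je_0=e_1$ and $je_1=-e_0$.

The real points of $F\otimes\cx^2$ form a bundle $V$ of $\Hq$-modules, of real rank $2d$. Multiplication of sections gives a surjection $\rho:V\to TM$, which maps $F\otimes e(\zeta)$ isomorphically onto $\cK_\zeta$. We write
$$A(\zeta)f=A_0f+\zeta A_1f=\rho\bigl(f\otimes e(\zeta)\bigr).$$
Thus $A$ identifies the bundle $\cK$ on $\{m\}\times\CP$ with $F_m\otimes\cO(-1)$, and $N_m=T^\cx_mM/\cK$. Since $je(\zeta)=-\bar\zeta e(\sigma\zeta)$, we have
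\begin{equation}\label{realA}
\overline{A(\zeta)f}=-\bar\zeta\,A(\sigma\zeta)\,jf .
\end{equation}

Fix a real-analytic hyperhermitian metric on $V$. It exists because real-analytic metrics exist \cite{Gr} and can be averaged over the complex structures $I_1,I_2,I_3$. We use it to identify $V$ with $V^\ast$, and we put $U=\rho^t(T^\ast M)=(\Ker\rho)^\perp$.

\begin{lemma}\label{U}
The subspace $U_m$ generates $V_m$ over $\Hq$. If $N_m$ has no summand $\cO(1)$, then $U_m$ contains no nonzero $\Hq$-subspace.
\end{lemma}

\begin{proof}
The complexification of an $\Hq$-subspace of $V_m$ has the form $F'\otimes\cx^2$. Since $A(\zeta)$ is injective, $\Ker\rho$ contains no nonzero $\Hq$-subspace. Applying this to $(\Hq U_m)^\perp$ proves the first statement.

Suppose that $\rho^t(T^\ast_mM)\subset V_m^\ast$ contains a nonzero $\Hq$-subspace. Then there are $0\neq\phi\in F_m^\ast$ and complex covectors $\alpha,\beta$ with $\alpha A_0=\beta A_1=\phi$ and $\alpha A_1=\beta A_0=0$. Hence $(\beta-\zeta\alpha)A(\zeta)=0$, so $\beta-\zeta\alpha$ is a nonzero morphism $N_m\to\cO(1)$. This is impossible if all summands of $N_m$ have degree at least $2$.
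\end{proof}

\subsection{Regluing}

Let $W$ be a twistor space and $\Sigma\subset W$ a $\tau$-invariant submanifold. Let $\Phi$ be a germ, along $\Sigma|_{\cx^\ast}$, of a fibre-preserving biholomorphism of $W$. Suppose that $\Phi$ is the identity on $\Sigma|_{\cx^\ast}$ and that $\tau\Phi\tau=\Phi^{-1}$. Put $D=\{|\zeta|<2\}$.

\begin{lemma}\label{glue}
Suitable neighbourhoods $W_0$ of $\Sigma|_D$ and $W_\infty$ of $\Sigma|_{\sigma D}$, glued by $\Phi$, form a twistor space $W^\Phi$ containing $\Sigma$. A form $\omega$ on $W$ as in Theorem \ref{standard}(c) descends to $W^\Phi$ if it is preserved by $\Phi$.
\end{lemma}

\begin{proof}
The germ $\tau\Phi$ is an involution, so we can represent $\Phi$ on a neighbourhood $G$ of $\Sigma|_{\cx^\ast}$ on which $\tau\Phi$ is an involution. Put
$$W_0=\bigl(G\cup\pi^{-1}\{|\zeta|<1/2\}\bigr)\cap\pi^{-1}(D),\qquad W_\infty=\tau W_0 .$$
Identify $w\in W_0\cap G$ with $\Phi(w)$ whenever the latter lies in $W_\infty$. If $(w,w')\in W_0\times W_\infty$ is a limit of identified pairs, then $\pi(w)\in D\cap\sigma D$. Hence $w\in G$ and $w'=\Phi(w)$, and so the quotient is Hausdorff. The map $\tau$ interchanges $W_0$ and $W_\infty$, and it respects the identification because $\Phi\tau\Phi=\tau$. The statement about $\omega$ is clear.
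\end{proof}

\section{Extensions and monopoles\label{extensions}}

\begin{definition}\label{ext}
An {\em extension} of a $\cP$-manifold $M$ is a hypercomplex manifold $\tilde M$ together with a submersion $p:\tilde M\to M$ and a section $s$ of $p$, such that
$$dp\bigl(T^{0,1}_q\tilde M\bigr)=\cK_q\quad\text{for all }q\in\CP.$$
It is {\em hyperk\"ahler} if $\tilde M$ has a compatible positive-definite hyperk\"ahler metric.
\end{definition}

We mark objects on $\tilde M$ with a tilde, so that $\tilde V=T\tilde M$. The inclusions $dp(T^{0,1}_q)\subset\cK_q$ give, at each point, a morphism $\tilde F\otimes\cO(-1)\to F\otimes\cO(-1)$, which is just a linear map $\tilde F\to F$. The equalities in the definition say that this map is onto. We obtain an $\Hq$-linear surjection $\tilde\rho:T\tilde M\to p^\ast V$ with $\rho\tilde\rho=dp$. Consequently
\begin{equation}\label{bound}
\dim\tilde M\geq 2d ,
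\end{equation}
and we call the extension {\em minimal} if equality holds. For a $k$-hypercomplex manifold $d=nk$. The identification of relative cotangent bundles in \cite[Theorem 8.1]{Bi1} says that the manifold constructed there is a minimal extension.

The correspondence between monopoles and self-dual connections \cite[Theorem 8.3]{Bi1} does not need minimality. Let $\mathcal E$ be a complex vector bundle on $M$, and let ${\mathcal D}:\Gamma(\mathcal E)\to\Gamma(V^\ast\otimes\mathcal E)$ be a linear operator with ${\mathcal D}(fu)=\rho^t(df)\otimes u+f{\mathcal D}u$. Its restriction to $F\otimes e(q)\simeq\cK_q$ is a partial connection ${\mathcal D}^q$ along $\cK_q$. We call $\mathcal D$ a {\em monopole} if every ${\mathcal D}^q$ is flat. Write ${\mathcal D}=\rho^t\nabla+\varphi$, with $\nabla$ a connection and $\varphi$ a section of $V^\ast\otimes\operatorname{End}\mathcal E$. Then $\tilde\nabla=p^\ast\nabla+\tilde\rho^{\,t}\varphi$ is a connection on $p^\ast\mathcal E$ which depends only on $\mathcal D$.

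\begin{proposition}\label{monopole}
For any extension, $\mathcal D$ is a monopole if and only if $\tilde\nabla$ is self-dual, i.e.\ its curvature vanishes on every $T^{0,1}_q\tilde M$.
\end{proposition}

\begin{proof}
Extend ${\mathcal D}^q$ to a connection $\nabla^q$. The connections $\tilde\nabla$ and $p^\ast\nabla^q$ agree along the involutive bundle $T^{0,1}_q\tilde M$, and hence so do their curvatures. Thus the curvature of $\tilde\nabla$ on this bundle is the pullback of the curvature of ${\mathcal D}^q$ under the surjection $dp:T^{0,1}_q\tilde M\to\cK_q$.
\end{proof}

\section{A tensor along the $\alpha$-surfaces\label{tensor}}

We now construct the replacement for an inverse metric. A linear map from $(T^\ast M)^\cx$ to $T^\cx M$ will also be viewed as a contravariant $2$-tensor.

\begin{proposition}\label{b}
Let $M$ be a $\cP$-manifold. There is a Laurent polynomial $B(\zeta)$, whose coefficients are real-analytic bundle maps $(T^\ast M)^\cx\to F$, such that $B$ and $b(\zeta)=A(\zeta)B(\zeta)$ have the following properties:
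\begin{itemize}
\item[(i)] $b(\sigma\zeta)=\overline{b(\zeta)}$;
\item[(ii)] $b_0$ is real, symmetric and positive-definite;
\item[(iii)] $\im B_0+\im B_{-1}=F$.
\end{itemize}
If no $N_m$ has a summand $\cO(1)$, then $B$ can be chosen so that, in addition,
\begin{itemize}
\item[(iv)] $b(\zeta)$ is symmetric for every $\zeta$.
\end{itemize}
\end{proposition}

\begin{proof}
Given $B$, put $\gamma=B_0\otimes e_0+B_{-1}\otimes e_1$. Then $b_0=A_0B_0+A_1B_{-1}=\rho\gamma$. If $\gamma$ is real and $\gamma(T^\ast M)$ generates $V$ over $\Hq$, then (iii) holds, because $\gamma$ takes values in $(\im B_0+\im B_{-1})\otimes\cx^2$.

For the first statement, define $B=B_0+B_{-1}\zeta^{-1}$ by $\gamma=\rho^t$. Then $b_0=\rho\rho^t$ is positive-definite, and Lemma \ref{U} gives (iii). Reality of $\gamma$ means that $jB_0\alpha=B_{-1}\alpha$ and $jB_{-1}\alpha=-B_0\alpha$ for real $\alpha$. Hence $B(\sigma\zeta)\alpha=-\bar\zeta\, jB(\zeta)\alpha$, and (i) follows from \eqref{realA}.

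Now suppose that there is no summand $\cO(1)$. Let $\Pi$ be the orthogonal projection of $V$ onto $U$, and let
$$Q=\tfrac14\bigl(\Pi-I_1\Pi I_1-I_2\Pi I_2-I_3\Pi I_3\bigr).$$
The operator $Q$ is symmetric and $\Hq$-linear, and
$$\langle Qv,v\rangle=\tfrac14\Bigl(|\Pi v|^2+\sum_{a=1}^3|\Pi I_av|^2\Bigr)\leq |v|^2,$$
with equality only if $\Hq v\subset U$. By Lemma \ref{U}, $1-Q$ is positive-definite.

Regard $\Pi$ as a section of
$$S^2V^\cx=\bigl(S^2F\otimes S^2\cx^2\bigr)\oplus\bigl(\Lambda^2F\otimes\Lambda^2\cx^2\bigr).$$
The second summand consists of the hyperhermitian tensors, and $Q$ is the component of $\Pi$ in it. Therefore
\begin{equation}\label{Theta}
\Pi-Q=c_0\otimes (e_0\otimes e_0)+c_{-1}\otimes(e_0\otimes e_1+e_1\otimes e_0)+c_{-2}\otimes (e_1\otimes e_1),
\end{equation}
where the $c_i$ are real-analytic sections of $S^2F$. We put
$$c(\zeta)=c_0+c_{-1}\zeta^{-1}+c_{-2}\zeta^{-2},\qquad B(\zeta)=c(\zeta)A(\zeta)^t .$$
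Then $b=AcA^t$ is symmetric, which is (iv). Since \eqref{Theta} is real, $j\otimes j$ interchanges $c_0$ and $c_{-2}$ and changes the sign of $c_{-1}$. Thus $c(\sigma\zeta)=\bar\zeta^2(j\otimes j)c(\zeta)$, and (i) follows from \eqref{realA}. Finally,
$$B_0=c_0A_0^t+c_{-1}A_1^t,\qquad B_{-1}=c_{-1}A_0^t+c_{-2}A_1^t .$$
Comparison with \eqref{Theta} shows that $\gamma=(\Pi-Q)\rho^t=(1-Q)\rho^t$. Hence $b_0=\rho(1-Q)\rho^t$ is positive-definite. The image $(1-Q)U$ of $\gamma$ generates $V$, because $U$ does and $1-Q$ is $\Hq$-linear and invertible. This proves (ii) and (iii).
\end{proof}

\section{A hyperk\"ahler extension of a $\cP$-manifold\label{global}}

\begin{theorem}\label{main}
Every $\cP$-manifold $M$ has an extension $\tilde M$ which is diffeomorphic, over $M$, to the total space of $T^\ast M\otimes\R^3$. If no normal bundle $N_m$ has a summand $\cO(1)$, then the extension can be chosen to be hyperk\"ahler.
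\end{theorem}

\begin{corollary}
Every $k$-hypercomplex manifold $M$ with $k\geq2$ has a hyperk\"ahler extension $\tilde M$ of dimension $4\dim M$. An operator $\mathcal D$ on $M$ is a monopole if and only if the connection $\tilde\nabla$ on $\tilde M$ is self-dual.
\end{corollary}

The corollary follows at once from the theorem and Proposition \ref{monopole}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $B$ and $b$ from Proposition \ref{b}, satisfying (iv) if there is no summand $\cO(1)$. Extend $F$, $A$, $B$ and $b$ holomorphically to $Y$.

{\em The twistor space.} Let $W$ be the total space of $T^\ast Y\otimes\cO(2)$ over $Y\times\CP$, and let $\Sigma$ be its zero section. Over $\cx$ we write points of $W$ as $(y,\xi,\zeta)$, with $\xi\in T_y^\ast Y$. The real structure is
$$\tau(y,\xi,\zeta)=\bigl(\bar y,\ \bar\xi/\bar\zeta^2,\ -1/\bar\zeta\bigr).$$
The canonical form $\omega=d\xi\wedge dy$ takes values in $\cO(2)$ and is compatible with $\tau$, i.e.\ $\tau^\ast\omega=\bar\omega/\bar\zeta^2$.

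We define a holomorphic vector field $X$ on $W|_{\cx^\ast}$, tangent to the fibres of $\pi$. If (iv) holds, $X$ is the Hamiltonian vector field of
$$H=\frac{1}{2\zeta}\,b(\zeta)(\xi,\xi).$$
Otherwise, $X$ is the horizontal lift of $\zeta^{-1}b(\zeta)\xi$ for the complexification of a real-analytic linear connection on $M$. In both cases the flow of $X$ has, in local coordinates, the form
\begin{equation}\label{flow}
\dot y=\zeta^{-1}b(\zeta)\xi\in\cK_\zeta,\qquad \dot\xi=\text{terms quadratic in }\xi .
\end{equation}
Property (i) implies that $\tau$ reverses $X$. In the first case this is because $\tau^\ast H=-\bar H/\bar\zeta^2$. In the second it is because $\tau$ preserves the horizontal distribution and reverses $\zeta^{-1}b(\zeta)\xi$.

Since $X$ vanishes on $\Sigma$, its time-one map $\Phi$ is defined near $\Sigma|_{\cx^\ast}$. It fixes $\Sigma$ pointwise, satisfies $\tau\Phi\tau=\Phi^{-1}$, and preserves $\omega$ in the Hamiltonian case. Let $\tilde Z=W^\Phi$ be the twistor space given by Lemma \ref{glue}. Each $m\in M$ gives a real section $s(m)=\{m\}\times\CP\subset\Sigma$ of $\tilde Z$.

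{\em The normal bundle.} Let $\tilde N$ be the normal bundle of $s(m)$, and put $T=T_m^\cx M$. By \eqref{flow}, the linearisation of $\Phi$ along $s(m)$ is $(y,\xi)\mapsto(y+\zeta^{-1}b\xi,\xi)$. Thus $\tilde N$ is an extension of $T^\ast\otimes\cO(2)$ by $T\otimes\cO$. A section of $\tilde N(l)$ is a triple $(y^0,y^\infty,\xi)$, where $\xi$ is a $T^\ast$-valued polynomial of degree at most $l+2$, the $T$-valued series $y^0$ has no negative powers, $y^\infty$ has no powers above $\zeta^l$, and
\begin{equation}\label{section}
y^\infty-y^0=\zeta^{-1}b(\zeta)\xi(\zeta).
\end{equation}
For $l=-2$, $\xi$ is constant and the coefficient of $\zeta^{-1}$ in \eqref{section} gives $b_0\xi=0$. By (ii), $H^0(\tilde N(-2))=0$, so all summands of $\tilde N$ have degree at most $1$. The rank and the degree of $\tilde N$ both equal $2\dim M$. Hence $\tilde N$ is a sum of $\cO(1)$'s.

By Theorem \ref{standard}, the real sections near $s(M)$ form a hypercomplex manifold $\tilde M$ of dimension $4\dim M$. The map $s$ is an embedding, and $ds(v)$ is the section $(v,v,0)$. The normal bundle of $s(M)$ consists of the real points of $T^\ast\otimes H^0(\cO(2))$, so it is $T^\ast M\otimes\R^3$.

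{\em The metric.} In the Hamiltonian case $\tilde M$ has a pseudo-hyperk\"ahler metric $g$. For $l=-1$, equation \eqref{section} has a unique solution for every $\xi$ of degree at most $1$. Given $\alpha\in T^\ast$, let $a$ and $a'$ be the solutions with $\xi=\zeta\alpha$ and $\xi=-\alpha$. Their $y^0$-components are
$$-\sum_{i\geq0}b_i\alpha\,\zeta^i\qquad\text{and}\qquad\sum_{i\geq1}b_i\alpha\,\zeta^{i-1},$$
so that $a+\zeta a'=ds(-b_0\alpha)$. The function $\omega(a,a')$ is constant, and at $\zeta=0$ it equals $-b_0(\alpha,\alpha)$. Now \eqref{metric} gives $s^\ast g=-\kappa\, b_0^{-1}$. After changing the sign of $\omega$ if necessary, this is positive-definite.

We finish as in \cite{Bi2}. The form $\omega$ vanishes on $\Sigma$, so $L=ds(T_mM)$ is isotropic for the three K\"ahler forms. The subspaces $L$, $I_1L$, $I_2L$, $I_3L$ are therefore mutually orthogonal, and $g$ is positive-definite on each of them. By dimension they span $T_{s(m)}\tilde M$. Hence $g$ is positive-definite near $s(M)$.

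{\em The projection.} Let $Z$ be a local twistor space of $M$ at $m$. On both pieces $W_0$ and $W_\infty$ of $\tilde Z$, near $s(m)$, consider the map $(y,\xi,\zeta)\mapsto\eta(y,\zeta)\in Z$. By \eqref{flow}, the flow of $X$ moves $y$ along an $\alpha$-surface. Moreover, as $1/2\leq|\zeta|\leq2$ is compact, a trajectory starting close to $s(m)$ over this annulus stays close to $s(m)$ up to time one. So the two maps agree on the overlap. They define a holomorphic map $\Psi$ from a neighbourhood of $s(m)$ in $\tilde Z$ to $Z$, commuting with $\pi$ and $\tau$.

Composition with $\Psi$ sends real sections to real sections. It thus defines a germ at $s(m)$ of a map $p:\tilde M\to M$, with $p\circ s=\mathrm{id}$. This germ does not depend on $Z$, because the germ of $Z$ along $m$ is canonical. Compatible germs along a submanifold are represented by a single map on a neighbourhood of it, so after shrinking $\tilde M$ we obtain $p:\tilde M\to M$. Its differential is induced by the morphism $d\Psi$ of normal bundles. It therefore sends sections vanishing at $q$ to sections vanishing at $q$, i.e.\ $dp(T^{0,1}_q\tilde M)\subset\cK_q$.

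{\em Surjectivity.} It remains to show that the induced map $\tilde F\to F$ is onto. This is an open condition, so we check it at $s(m)$. There it is the map $H^0(\tilde N(-1))\to H^0(N_m(-1))$ which sends $(y^0,y^\infty,\xi)$ to $(y^0,y^\infty)$ modulo $\cK$. Since $T\otimes\cO(-1)$ has no cohomology, the connecting homomorphism
$$H^0(N_m(-1))\longrightarrow H^1(\cK(-1))=F_m\otimes H^1(\cO(-2))\simeq F_m$$
is an isomorphism. Write $\xi=\alpha+\zeta\beta$. By \eqref{section}, the image of our section is represented by the cocycle $A\cdot\zeta^{-1}B\xi$. Its class in $F_m$ is
$$\bigl(\zeta^{-1}B\xi\bigr)_{-1}=B_0\alpha+B_{-1}\beta .$$
Since $\alpha$ and $\beta$ are arbitrary, (iii) gives surjectivity.

Finally, $p$ is a retraction onto $s(M)$. We can therefore shrink $\tilde M$ to a tubular neighbourhood of $s(M)$ whose projection is $p$.
\end{proof}

\section{Minimal extensions\label{minimal}}

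The bound \eqref{bound} is always attained locally, even by hyperk\"ahler extensions.

\begin{theorem}\label{local}
Every point $m$ of a $\cP$-manifold has a neighbourhood with a minimal extension. If $N_m$ has no summand $\cO(1)$, this extension can be chosen to be hyperk\"ahler. In particular, a $k$-hypercomplex manifold with $k\geq2$ has local hyperk\"ahler extensions of dimension $2nk$.
\end{theorem}

\begin{proof}
Write $N=N_m$, and let $Z$ be a local twistor space at $m$. We first describe $Z$ by a transition function. Choose holomorphic coordinates on $Y$ centred at $m$, and a holomorphic right inverse of $T_m^\cx M\otimes\cO\to N$ over $\cx$. Composing with $\eta$ gives a fibre-preserving germ of a biholomorphism $\chi_0:N|_\cx\to Z$ along the zero section. It takes the zero section to $m$ and induces the identity on normal bundles. Put $\chi_\infty=\tau\chi_0\tau$ and $\psi=\chi_\infty^{-1}\chi_0$. Then $\psi$ is a germ of an automorphism of $N|_{\cx^\ast}$, tangent to the identity along the zero section, and $\tau\psi\tau=\psi^{-1}$.

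Let $W=F_m\otimes\cO(1)$ be the twistor space of the flat manifold $V_m$, and let $\mu:W\to N$ be the multiplication map, which is surjective. Suppose that $\psi$ lifts to a germ $\Phi$ along the zero section of $W|_{\cx^\ast}$ such that
\begin{equation}\label{lift}
\mu\Phi=\psi\mu,\qquad\tau\Phi\tau=\Phi^{-1},\qquad\Phi\text{ is tangent to the identity.}
\end{equation}
Then $\chi_0\mu$ and $\chi_\infty\mu$ define a map $W^\Phi\to Z$ near the zero section. This section has normal bundle $W$, and the induced map of normal bundles is $\mu$. Nearby real sections thus form a hypercomplex manifold $\tilde M$ of dimension $2d$, with a map $p$ to $M$. At the zero section the induced map $\tilde F\to F$ is the identity of $F_m$, so $p$ is a submersion there and has a local section. This is a minimal extension of a neighbourhood of $m$.

To find $\Phi$, choose a holomorphic right inverse $r$ of $\mu$ over $\cx^\ast$, and average it so that it commutes with $\tau$. Then $W|_{\cx^\ast}=N\oplus\Ker\mu$, and $\Phi=\psi\times\mathrm{id}$ satisfies \eqref{lift}. This proves the first statement.

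Now suppose that there is no summand $\cO(1)$. By the classification of bundles with a real structure \cite{Q}, we have $N=\bigoplus_{k\geq2}E_k\otimes\cO(k)$, where each $E_k$ is a vector space with a real or a quaternionic structure. Let $SU(2)$ act on $N$ through its action on the $\cO(k)$. It then acts on $F_m$, commuting with $j$. Choose an invariant Hermitian metric on $F_m$ compatible with $j$. It makes $V_m$ a flat hyperk\"ahler manifold, and the corresponding form $\omega$ on $W$ is $SU(2)$-invariant.

The image of $\omega^{-1}$ under $\mu$ is an invariant section of $\Lambda^2N\otimes\cO(-2)$. This bundle is contained in $\bigoplus_{k,l} E_k\otimes E_l\otimes\cO(k+l-2)$, which has no nonzero invariant sections because $k+l>2$. So the image vanishes. This means that the $\omega$-orthogonal complement $C$ of $\Ker\mu$ is isotropic. Note that $\omega$ identifies $C$ with $N^\ast\otimes\cO(2)$.

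Over $\cx^\ast$ define $\lambda:N\to C$ by $\omega(\lambda u,rv)=\frac12\omega(ru,rv)$. Then $r-\lambda$ is a $\tau$-equivariant right inverse of $\mu$ with isotropic image. We obtain a $\tau$-invariant symplectic decomposition
$$W|_{\cx^\ast}=\bigl(N\oplus (N^\ast\otimes\cO(2))\bigr)\oplus W',$$
where $W'$ is the $\omega$-orthogonal complement of the first term, and $\mu$ is the projection onto $N$. The first term is the fibrewise cotangent bundle of $N$, twisted by $\cO(2)$. Let $\Phi$ be the product of the cotangent lift of $\psi$ with the identity of $W'$. Cotangent lifts are functorial and symplectic, so $\Phi$ satisfies \eqref{lift} and preserves $\omega$. Therefore $\tilde M$ is pseudo-hyperk\"ahler. At the zero section its metric is the chosen one on $V_m$, so it is positive-definite nearby.
\end{proof}

If no metric is required, a $k$-hypercomplex manifold has a global minimal extension, and the two hypotheses of \cite[Theorem 8.1]{Bi1} are unnecessary. The local construction below is that of \cite{Bi1}, in the language of jets used in \cite{P1}. We only add a canonical chart, in which the local pieces can be glued. The resulting manifold is a heaven space in the sense of \cite{MOP}.

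\begin{theorem}\label{jets}
Every $k$-hypercomplex manifold $M$ has a canonical germ of a minimal extension along $M$.
\end{theorem}

\begin{proof}
For $k=1$ take $\tilde M=M$. Let $k\geq2$, let $Z$ be a local twistor space, and let $J^{k-1}Z$ be the twistor space of $(k-1)$-jets of its sections. Write $N_m=E_m\otimes\cO(k)$. The prolongation $s(m)=j^{k-1}m$ has normal bundle $E_m\otimes J^{k-1}\cO(k)$. We recall two facts from \cite[\S\S3 and 8]{Bi1}, where $J^{k-1}\cO(k)$ is denoted by $\underline H/S$. This bundle is isomorphic to $\cO(1)\otimes\cx^k$, and the kernel $L$ of its projection onto $\cO(k)$ is, equivariantly, $S^{k-2}\cx^2\otimes\cO$.

Thus the real sections near the prolongations form a hypercomplex manifold of dimension $2nk$, with a map $p$ to $M$. Along the image of $s$ the map $\tilde F\to F$ is injective, since $H^0(L(-1))=0$. It is therefore bijective, and we have a local minimal extension.

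Let $\mathcal N\to M$ be the bundle of real points of $H^0(N_m\otimes T^\ast\CP)$. For a real section $u$ of $J^{k-1}Z$, let $u^{(1)}$ be its image in $J^1Z$. Since $J^1Z\to Z$ is an affine bundle modelled on $\Ker d\pi\otimes T^\ast\CP$, we can put
$$\Lambda(u)=u^{(1)}-j^1\bigl(p(u)\bigr)\in{\mathcal N}_{p(u)} .$$
The map $\Lambda$ commutes with the projections to $M$, and $\Lambda\circ s$ is the zero section. On $\Ker dp$ at $s(m)$, its differential is induced by the natural surjection $L\to\cO(k)\otimes T^\ast\CP=\cO(k-2)$. This surjection is equivariant, so by Schur's lemma it is an isomorphism on sections. Hence $\Lambda$ is a local diffeomorphism along the image of $s$.

We use $\Lambda$ to transfer the hypercomplex structure to $\mathcal N$. Its germs along the zero section do not depend on $Z$, because the germs of $Z$ are canonical. They therefore define a hypercomplex structure on a neighbourhood of the whole zero section.
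\end{proof}

\section{Examples\label{examples}}

We show that neither the hypothesis on the normal bundle nor the increase of dimension in Theorem \ref{main} can be avoided.

\subsection{The summand $\cO(1)$}

\begin{proposition}\label{one}
Let $M=M_1\times M'$, where $M_1$ is hypercomplex and $M'$ is a $\cP$-manifold or a point. If $M$ has a hyperk\"ahler extension, then $M_1$ has a compatible hyperk\"ahler metric.
\end{proposition}

\begin{proof}
The extension gives a triholomorphic submersion $f:\tilde M\to M_1$ with a section. Let $S=\nabla df$, computed with the two Obata connections. This tensor is symmetric and $\Hq$-linear in one argument, hence in both. Thus $I_1I_2S(u,v)=S(I_1u,I_2v)=I_2I_1S(u,v)$, and $S=0$. Consequently $\Ker df$ is parallel, and $f^\ast TM_1=T\tilde M/\Ker df$ has a parallel hyperhermitian metric. Pulling it back by the section gives a hyperhermitian metric on $M_1$ which is parallel for the Obata connection. Such a metric is hyperk\"ahler.
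\end{proof}

In particular, a $1$-hypercomplex manifold has a hyperk\"ahler extension if and only if it is itself hyperk\"ahler. There are hypercomplex $4$-manifolds $M_1$ in which no open subset has a compatible hyperk\"ahler metric, namely those with nowhere closed Lee form (see, e.g., \cite{GT}). An ample bundle $N$ with a real structure and with a summand $\cO(1)$ has the form $\cO(1)\oplus\cO(1)\oplus N'$, where $N'$ again has a real structure \cite{Q}. Take for $M'$ the space of real sections of $N'$. Together with Theorem \ref{main}, this gives:

\begin{corollary}
Let $N$ be an ample bundle on $\CP$ with a real structure. Every $\cP$-manifold with normal bundle $N$ has a hyperk\"ahler extension if and only if $N$ has no summand $\cO(1)$. The same holds for local extensions.\hfill$\Box$
\end{corollary}

\subsection{A compact $2$-hypercomplex manifold}

Identify $\R^3$ with the space of real sections of $\cO(2)$. Dilations preserve its $2$-hypercomplex structure, and so
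$$M=(\R^3\setminus\{0\})/(x\sim 2x)\simeq S^1\times S^2$$
is a $2$-hypercomplex manifold with $n=1$. By the results above it has local hyperk\"ahler extensions of dimension $4$, a global hypercomplex extension of dimension $4$, and a global hyperk\"ahler extension of dimension $12$.

\begin{theorem}\label{hopf}
The manifold $M$ has no minimal hyperk\"ahler extension.
\end{theorem}

\begin{proof}
Suppose that it has one, and pull it back to $\R^3\setminus\{0\}$. We obtain a hyperk\"ahler $4$-manifold with a submersion $p=(x_1,x_2,x_3)$ onto $\R^3\setminus\{0\}$ and a section $s$. The deck transformation $\delta$ is an isometry, with $p\circ\delta=2p$ and $\delta(s(x))=s(2x)$.

In suitable linear coordinates, Definition \ref{ext} says that $x_2+ix_3$ is $I_1$-holomorphic, and similarly after cyclic permutations. Hence there is a nowhere vanishing vector field $X$ with $I_aX=\nabla x_a$ for $a=1,2,3$. It is a triholomorphic Killing field with moment map $p$. The metric is therefore locally of Gibbons--Hawking form \cite{HKLR}, so that $|X|^{-2}$ is locally the pullback under $p$ of a harmonic function. Thus $h=|X|^{-2}\circ s$ is a positive harmonic function on $\R^3\setminus\{0\}$.

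Since $|X|=|\nabla x_1|$ and $x_1\circ\delta=2x_1$, we have $h(2x)=h(x)/4$. The mean value of $h$ over the sphere of radius $t$ has the form $c+c'/t$, and the last identity forces $c=c'=0$. This contradicts $h>0$.
\end{proof}

\end{document}
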